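\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\Xn}{X^{(n)}}
\newcommand{\Yn}{Y^{(n)}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the conditional Berry-Esseen bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Klein, Lagnoux and Petit proved a Berry-Esseen bound for a sum of
i.i.d.\ random variables given the value of a second, integer-valued, sum. We
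give a short proof of their theorem, including its estimates of the conditional
mean and variance. The idea is to replace the summands of the first sum by
Gaussian variables and to leave the second sum untouched. The proof then reduces
to one Taylor expansion and Esseen's smoothing inequality. It also shows that
their hypothesis on the joint characteristic function is needed only for the
conditioning variable.
\end{abstract}

\section{Introduction}

The number of empty urns in a random allocation, the number of trees of a given
size in a random forest and the total displacement in hashing with linear
probing have a common description. Each has the law
\[
\mathcal{L}(Y_1+\dots+Y_N \mid X_1+\dots+X_N=k),
\]
where the pairs $(X_j,Y_j)$ are independent and identically distributed (i.i.d.)
and the $X_j$ take integer values. Janson \cite{Janson01} established a central
limit theorem for such laws, allowing the distribution of the pair to vary with
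$N$. Klein, Lagnoux and Petit \cite[Theorem 2.1]{KLP15} obtained the rate
$N^{-1/2}$ under third moment assumptions, and later devoted the article
\cite{KLP19} to this result. It is the theorem that we prove here.

The case of the occupancy problem is due to Quine and Robinson \cite{QR82}. For
a fixed distribution of the pair, estimates that are local in one coordinate and
of Berry-Esseen type in the other were given by Bolthausen \cite{Bol80} and by
Guo and Peterson \cite[Section 4]{GP17}. Edgeworth expansions for generalized
urn models can be found in \cite{MJM14}. These works use characteristic
functions. Dey and Terlov \cite{DT21} approach conditional limit theorems by
Stein's method, under structural assumptions on an exchangeable pair.

Let us explain where the difficulty lies. After a linear change of variables,
the pair is centered with identity covariance; call $\varphi(s,t)$ its
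characteristic function. Bartlett's formula \cite{Bar38} writes the conditional
characteristic function as an integral of $\varphi^N$ in $s$. Esseen's
inequality then divides the error by $t$. But the usual error
$\varphi(s,t)-e^{-(s^2+t^2)/2}$ does not vanish at $t=0$. For this reason the
proof in \cite{KLP15,KLP19} differentiates a renormalized version of $\varphi^N$
in $t$ and cuts the range of $s$ in two. On the central part it invokes a
derivative estimate proved in the appendix of \cite{QR82}. On the outer part it
uses a hypothesis on the decay of $\varphi$ in both variables.

We compare $\varphi(s,t)$ with $\varphi(s,0)e^{-t^2/2}$ instead. This amounts to
replacing the second coordinate by an independent Gaussian variable, after which
the conditional law is exactly normal. If $\rho$ bounds the third absolute
moments, Taylor's formula gives
\begin{equation}\label{eq:idea}
\bigl|\varphi(s,t)-\varphi(s,0)e^{-t^2/2}\bigr|\le\rho\,|t|\,(s^2+t^2).
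\end{equation}
The factor $|t|$ serves twice. First, it cancels the denominator in Esseen's
inequality, so there is nothing to differentiate and the lemma of \cite{QR82} is
not needed. Second, for small $t$ it transfers the decay of $\varphi(s,0)$ to
$\varphi(s,t)$ on the whole range of $s$, so neither the splitting nor the joint
hypothesis is needed. Moreover, the two coefficients of the expansion behind
\eqref{eq:idea} are the quantities that control the conditional mean and
variance.

Several ingredients are borrowed. Replacement by Gaussian summands is
Lindeberg's idea \cite{Lin22}, and the comparison of two $N$th powers comes from
the textbook proof of the Berry-Esseen theorem \cite[XVI.5]{Feller71}.
Subtracting a product of characteristic functions so that the difference
vanishes on an axis is the device of Sadikova's bivariate smoothing inequality
\cite{Sad66} (see also \cite{HK16}). The linear change of variables, the use of
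Bartlett's formula and the local limit argument follow \cite{Janson01,KLP15}.
The treatment of the moments and the final change of normalization are shortened
forms of those in \cite{KLP15}. No result of these papers is assumed: the only
one we quote is Esseen's inequality \eqref{eq:esseen}.

Section \ref{sec:main} states the theorem, compares it with the original and
comments on the large deviation statement of \cite{KLP15}. Section
\ref{sec:proofs} contains the whole proof.

\section{Main result}\label{sec:main}

\subsection{Framework and notation}

For a real random variable $V$, write $\sigma_V=\Var(V)^{1/2}$ and
$\rho_V=\E|V-\E V|^3$. For each $n\ge1$ we are given a positive integer $N_n$,
with $N_n\to\infty$, and a random pair $(\Xn,\Yn)$ with values in
$\mathbb{Z}\times\R$. The sum of $N_n$ independent copies of this pair is
denoted by $(S_n,T_n)$. We fix integers $k_n$ with $\Prob(S_n=k_n)>0$, and $U_n$
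has the law of $T_n$ given $S_n=k_n$. Finally, $r_n$ is the correlation
coefficient of $\Xn$ and $\Yn$, $\Phi$ is the standard normal distribution
function, and
\[
m_n=N_n\E\Yn+r_n\frac{\sigma_{\Yn}}{\sigma_{\Xn}}\bigl(k_n-N_n\E\Xn\bigr),
\qquad
\tau_n=\sigma_{\Yn}(1-r_n^2)^{1/2}.
\]

\subsection{Conditional Berry-Esseen bound}

\begin{theorem}\label{th:main}
Let $\tilde c_1,c_1,c_2,\tilde c_3,c_3,c_4,c_5,c_6$ be positive constants, and
assume that, for all $n$:
\begin{itemize}
\addtolength{\itemindent}{1.5em}
\item[\upshape(H1)] $\tilde c_1\le\sigma_{\Xn}\le c_1$;
\item[\upshape(H2)] $\rho_{\Xn}\le c_2^3\sigma_{\Xn}^3$;
\item[\upshape(H3)] $\bigl|\E e^{is\Xn}\bigr|\le1-c_5\sigma_{\Xn}^2s^2$ for
$s\in[-\pi,\pi]$;
\item[\upshape(H4)] $k_n=N_n\E\Xn+O(\sigma_{\Xn}N_n^{1/2})$;
\item[\upshape(H5)] $\tilde c_3\le\sigma_{\Yn}\le c_3$;
\item[\upshape(H6)] $\rho_{\Yn}\le c_4^3\sigma_{\Yn}^3$;
\item[\upshape(H7)] $|r_n|\le c_6<1$.
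\end{itemize}
Then there are $\tilde c_5>0$ and positive constants $C,\tilde C,c_7,c_8$, the
last four depending only on $\tilde c_5$ and the constants listed above, such
that the following holds for every $n$.
\begin{itemize}
\addtolength{\itemindent}{1.5em}
\item[\upshape a)] The conditioning event satisfies
\[
\Prob(S_n=k_n)\ge\frac{\tilde c_5}{2\pi\sigma_{\Xn}N_n^{1/2}}.
\]
\item[\upshape b)] One has
\begin{equation}\label{eq:be}
\sup_{z\in\R}\left|\Prob\left(\frac{U_n-m_n}{N_n^{1/2}\tau_n}\le z\right)
-\Phi(z)\right|\le\frac{C}{N_n^{1/2}}.
\end{equation}
\item[\upshape c)] The mean and variance of $U_n$ satisfy
\begin{equation}\label{eq:moments}
|\E U_n-m_n|\le c_7,\qquad |\Var(U_n)-N_n\tau_n^2|\le c_8N_n^{1/2},
\end{equation}
and, as soon as $N_n\ge4c_8^2/\tilde c_3^2$,
\begin{equation}\label{eq:be2}
\sup_{z\in\R}\left|\Prob\left(\frac{U_n-\E U_n}{\Var(U_n)^{1/2}}\le z\right)
-\Phi(z)\right|\le\frac{\tilde C}{N_n^{1/2}}.
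\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorem \ref{th:main} contains \cite[Theorem 2.1]{KLP15}. In place of
(H3), that theorem assumes a bound on a joint characteristic function for
$(s,t)\in[-\pi,\pi]\times[0,\eta_0]$, of which (H3) is the case $t=0$. The other
hypotheses are the same. Its restriction $N_n\ge\max(3,c_2^6,c_4^6)$ in
\eqref{eq:be} and \eqref{eq:be2} is not needed.
\item In particular $C$ and $\tilde C$ do not depend on $\eta_0$. This is
asserted in \cite{KLP15}, but the smoothing term in the proof given there
involves $\eta_0$, and the constants of \cite{KLP19} are allowed to depend on it.
\item Hypothesis (H4) enters b) and c) only through a). The proof therefore also
covers the version in \cite{KLP19}, where a) is assumed instead of (H4).
\end{enumerate}
\end{remark}

\subsection{Applications}\label{sec:appli}

Since (H3) concerns $\Xn$ alone, it is easy to check. Assume (H1), and suppose
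that $\Xn$ gives mass at least $p>0$ to each of two consecutive integers. If
$X'$ is an independent copy of $\Xn$ and $|s|\le\pi$, then
\[
\bigl|\E e^{is\Xn}\bigr|^2=\E\cos\bigl(s(\Xn-X')\bigr)
\le1-2p^2(1-\cos s)\le1-4p^2s^2/\pi^2,
\]
so (H3) holds with $c_5=2p^2/(\pi c_1)^2$. This applies to the Poisson,
geometric and Borel laws used in \cite[Section 2.3]{KLP15}, when the parameter
stays in a compact subset of the interior of its range.

\subsection{On the conditional large deviation result}

The preprint \cite{KLP15} also states a large deviation result, its Theorem 2.4,
which includes the lower bound
\[
\liminf_{n\to\infty}N_n^{-1/2}\log\Prob(U_n-\E U_n\ge N_ny)\ge-\beta\sqrt y
\qquad(y>0).
\]
We do not reprove that theorem, because this bound is false under the hypotheses
given there. Take $\Xn=\Yn=X$, where $\Prob(X\ge j)=e^{-\sqrt j}$ for all
integers $j\ge0$, and take $N_n=n$ and $k_n=\lfloor n\E X\rfloor$. All moments
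of $X$ are finite, (H4) is clear, and (H3) holds by Section \ref{sec:appli}.
Hence hypotheses (H2.4.1) to (H2.4.6) of \cite{KLP15} hold, with
$\alpha=\beta=1$. Yet $U_n=k_n$ almost surely, so the probability above is zero.
This example says nothing against the application to hashing, for which see
\cite{KLP16}.

\section{Proofs}\label{sec:proofs}

\subsection{Notation and technical results}

We drop the index $n$, write $\sigma=\sigma_X$, and set
\[
\xi=\frac{X-\E X}{\sigma},\qquad
\zeta=\frac{Y-\E Y-r\sigma_Y\xi}{\tau},\qquad
\rho=\frac{(c_2+c_4)^3}{(1-c_6^2)^{3/2}},\qquad
c=\min(c_5,1/2).
\]
The variables $\xi$ and $\zeta$ are centered and uncorrelated, with variance
$1$. By (H2), (H6), (H7) and Minkowski's inequality, their third absolute
moments are at most $\rho$. H\"older's inequality then gives $\rho\ge1$ and
$\E[|\xi|^j|\zeta|^{3-j}]\le\rho$ for $0\le j\le3$. With $f(s)=\E e^{is\xi}$,
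hypothesis (H3) yields
\begin{equation}\label{eq:f}
|f(s)|\le1-cs^2\qquad(|s|\le\pi\sigma).
\end{equation}
To raise such bounds to a power, note that if $|\omega|\le1-y$ with $y\ge0$,
then $y\le1$, and so
\begin{equation}\label{eq:power}
|\omega|^{N-j}\le e^{-(N-j)y}\le e^{j-Ny}\qquad(0\le j\le N).
\end{equation}

Let $(\xi_j,\zeta_j)$ correspond to the $j$th copy of $(X,Y)$, and put
\[
Z=\frac1{\sqrt N}\sum_{j=1}^N\xi_j,\qquad
W=\frac1{\sqrt N}\sum_{j=1}^N\zeta_j,\qquad
v=\frac{k-N\E X}{\sigma\sqrt N},\qquad
\gamma=2\pi\sigma\sqrt N\,\Prob(S=k).
\]
We write $\E_*$ for the expectation given $S=k$. Given $S=k$, the variable $W$
has the law of $(U-m)/(\tau\sqrt N)$; let $F$ be the distribution function of
this law.

Let $I=[-\pi\sigma\sqrt N,\pi\sigma\sqrt N]$. Since
$Z-v=(S-k)/(\sigma\sqrt N)$ and $S-k$ is an integer,
$\int_Ie^{ix(Z-v)}\,dx=2\pi\sigma\sqrt N\,\indic_{\{S=k\}}$. Multiplying by an
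integrable variable $V$ and taking expectations, we get Bartlett's formula:
\begin{equation}\label{eq:bartlett}
\gamma\,\E_*V=\int_Ie^{-ixv}\,\E\bigl[Ve^{ixZ}\bigr]\,dx.
\end{equation}
Each part of the theorem comes from a choice of $V$. The functions that will
appear are
\begin{align*}
a(s)&=\E[\zeta e^{is\xi}], & \varphi(s,t)&=\E e^{is\xi+it\zeta},\\
b(s)&=\E[(\zeta^2-1)e^{is\xi}], & g(s,t)&=f(s)e^{-t^2/2}.
\end{align*}

\begin{lemma}\label{lem:key}
For all real $s$ and $t$,
\begin{gather}
|a(s)|\le\rho s^2/2,\qquad |b(s)|\le2\rho|s|,\label{eq:ab}\\
|\varphi(s,t)-g(s,t)|\le\rho\,|t|\,(s^2+t^2).\label{eq:key}
\end{gather}
If $|s|\le\pi\sigma$ and $|t|\le c/(4\rho)$, then
\begin{equation}\label{eq:decay}
\max\bigl(|\varphi(s,t)|,|g(s,t)|\bigr)\le1-c(s^2+t^2)/4.
\end{equation}
\end{lemma}

\begin{proof}
Since $\E\zeta=\E[\xi\zeta]=\E[\zeta^2-1]=0$, we have
\[
a(s)=\E\bigl[\zeta(e^{is\xi}-1-is\xi)\bigr],\qquad
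b(s)=\E\bigl[(\zeta^2-1)(e^{is\xi}-1)\bigr].
\]
Thus $|a(s)|\le s^2\,\E[\xi^2|\zeta|]/2$ and
$|b(s)|\le|s|\,\E[(\zeta^2+1)|\xi|]$, which gives \eqref{eq:ab}.

Next, $|e^{it\zeta}-1-it\zeta+t^2\zeta^2/2|\le|t\zeta|^3/6$ and
$|e^{-t^2/2}-1+t^2/2|\le\min(t^2/2,t^4/8)\le|t|^3/4$. Hence
\[
e^{it\zeta}-e^{-t^2/2}=it\zeta-\frac{t^2}{2}(\zeta^2-1)+R,
\qquad \E|R|\le\frac{\rho|t|^3}{2}.
\]
Multiply by $e^{is\xi}$ and take expectations. By \eqref{eq:ab},
\[
|\varphi(s,t)-g(s,t)|\le|t|\,|a(s)|+\frac{t^2}2|b(s)|+\frac{\rho|t|^3}2
\le\frac{\rho|t|}{2}(|s|+|t|)^2\le\rho|t|(s^2+t^2).
\]

Finally, in the range of \eqref{eq:decay} we have $|t|\le1$, so that
$1/2\le e^{-t^2/2}\le1-t^2/4$. By \eqref{eq:f} and $c\le1/2$,
\[
|g(s,t)|\le1-t^2/4-cs^2/2\le1-c(s^2+t^2)/2.
\]
In the same range \eqref{eq:key} gives $|\varphi-g|\le c(s^2+t^2)/4$, and
\eqref{eq:decay} follows.
\end{proof}

We also use Esseen's smoothing inequality (see \cite[p.~285]{Loeve55} or
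\cite[XVI.3]{Feller71}): if a distribution function $F$ has characteristic
function $h$, then for every $L>0$,
\begin{equation}\label{eq:esseen}
\sup_{z}|F(z)-\Phi(z)|\le\frac1\pi\int_{-L}^{L}
\frac{|h(u)-e^{-u^2/2}|}{|u|}\,du+\frac{24}{\pi\sqrt{2\pi}\,L}.
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}[Part a)]
Take $V=1$ in \eqref{eq:bartlett}. Since
$\int_\R e^{-ixv-x^2/2}\,dx=\sqrt{2\pi}\,e^{-v^2/2}$,
\[
\bigl|\gamma-\sqrt{2\pi}\,e^{-v^2/2}\bigr|
\le\int_\R\bigl|\indic_I(x)f(x/\sqrt N)^N-e^{-x^2/2}\bigr|\,dx.
\]
As $n\to\infty$ the integrand tends to $0$ pointwise, because
$|f(s)-1+s^2/2|\le\rho|s|^3/6$ and $\sigma\sqrt N\to\infty$. It is at most
$2e^{-cx^2}$ by \eqref{eq:f}, so the integral tends to $0$. By (H4), $v_n$ is
bounded, whence $\liminf\gamma_n>0$. Every $\gamma_n$ is positive, so we may
take $\tilde c_5=\inf_n\gamma_n>0$.
\end{proof}

\begin{proof}[Part b)]
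Let $L=c\sqrt N/(4\rho)$ and $|u|\le L$, and take $V=e^{iuW}-e^{-u^2/2}$. Then
$\E_*V=h(u)-e^{-u^2/2}$, where $h$ is the characteristic function of $F$. For
$x\in I$, evaluate $\varphi$ and $g$ at $(s,t)=(x,u)/\sqrt N$. By independence,
and then by \eqref{eq:key}, \eqref{eq:decay} and \eqref{eq:power},
\[
\bigl|\E[Ve^{ixZ}]\bigr|=|\varphi^N-g^N|
\le N|\varphi-g|\max(|\varphi|,|g|)^{N-1}
\le\frac{e\rho|u|}{\sqrt N}(x^2+u^2)e^{-c(x^2+u^2)/4}.
\]
Inserting this bound in \eqref{eq:bartlett}, and the result in
\eqref{eq:esseen}, we obtain
\[
\sup_z|F(z)-\Phi(z)|
\le\frac{e\rho}{\pi\gamma\sqrt N}\iint_{\R^2}(x^2+u^2)e^{-c(x^2+u^2)/4}\,dx\,du
+\frac{96\rho}{\pi\sqrt{2\pi}\,c\sqrt N}.
\]
The double integral equals $16\pi/c^2$. Thus \eqref{eq:be} holds with
\[
C=\rho\left(\frac{44}{\tilde c_5c^2}+\frac{13}{c}\right).\qedhere
\]
\end{proof}

\begin{proof}[Part c)]
Take for $V$ in turn $\zeta_1$, $\zeta_1^2-1$ and, if $N\ge2$, $\zeta_1\zeta_2$.
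Then $\E[Ve^{ixZ}]$ is the value at $x/\sqrt N$ of $af^{N-1}$, $bf^{N-1}$ and
$a^2f^{N-2}$, respectively. So \eqref{eq:bartlett}, together with \eqref{eq:ab},
\eqref{eq:f} and \eqref{eq:power}, gives
\[
|\E_*\zeta_1|\le\frac KN,\qquad
|\E_*[\zeta_1^2]-1|\le\frac K{\sqrt N},\qquad
|\E_*[\zeta_1\zeta_2]|\le\frac K{N^2},
\]
where $K=2e^2\rho^2\tilde c_5^{-1}\int_\R(1+x^4)e^{-cx^2}\,dx$. Let $\mu$ and
$w$ be the mean and standard deviation of $F$. The $\zeta_j$ are exchangeable
given $S=k$, so
\[
\mu=\sqrt N\,\E_*\zeta_1,\qquad
w^2=\E_*[\zeta_1^2]+(N-1)\,\E_*[\zeta_1\zeta_2]-\mu^2,
\]
the middle term being absent if $N=1$. With $B=2K+K^2$, we deduce
\begin{equation}\label{eq:muw}
|\mu|\le B/\sqrt N,\qquad |w-1|\le|w^2-1|\le B/\sqrt N.
\end{equation}
Now $\E U-m=\tau\sqrt N\mu$, $\Var(U)=N\tau^2w^2$ and $\tau\le c_3$. This proves
\eqref{eq:moments} with $c_7=c_3B$ and $c_8=B\max(c_3^2,\tilde c_3)$.

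If $N\ge4c_8^2/\tilde c_3^2$, then $\sqrt N\ge2B$ and $w\ge1/2$. For each $z$,
the map $y\mapsto\Phi(yz)$ is $1$-Lipschitz on $[1/2,\infty)$, because
$\sup_x|x|\Phi'(x)\le1/2$. As $\Phi$ is also $1$-Lipschitz, \eqref{eq:be} and
\eqref{eq:muw} give
\[
|F(\mu+wz)-\Phi(z)|\le\frac C{\sqrt N}+|\mu|+|w-1|\le\frac{C+2B}{\sqrt N}.
\]
Since $z\mapsto F(\mu+wz)$ is the distribution function of
$(U-\E U)/\Var(U)^{1/2}$, this is \eqref{eq:be2} with $\tilde C=C+2B$.
\end{proof}

\end{document}
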